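\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\zb}{\bar z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathsf M}
\newcommand{\B}{\mathsf B}
\newcommand{\Cas}{\hat C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Perturbations of near-horizon extremal Kerr\\ for an arbitrary Weyl Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the first-order corrections to the angular separation constants of
gravitational perturbations of the extremal Kerr throat, for any Lagrangian that
is algebraic in the curvature. The result is one explicit formula, valid for all
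$(l,m)$ and both polarizations. It involves two integrals over the uncorrected
spheroidal harmonics and does not require the corrected metric. The derivation
rests on a property of the throat: to quadratic order in perturbations, any such
Lagrangian is the sum of two chiral Lagrangians and a square. As a consequence,
we prove the formula for the polarization of parity-breaking modes that Cano and
David left without a complete proof. We also find the axisymmetric shifts of the
cubic and quartic theories in closed form for every $l$. We use them to show that
the quartic correction of type II string theory lowers every axisymmetric
scaling exponent with $l\ge2$, and we obtain the tidal exponent at any order in the curvature.
\end{abstract}

\section{Introduction}

The throat of a rapidly rotating black hole is unusually sensitive to
corrections to general relativity (GR). Its perturbations are labelled by
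scaling exponents, and a small change in an exponent can have a large effect. It
can make tidal forces diverge on an extremal horizon \cite{HKRS}, and it can
move the boundary between damped and zero-damping quasinormal modes
\cite{CDV}. The exponents are fixed by the angular separation constants $B_{lm}$
of the Teukolsky equation, so one would like to know the corrections
$\delta B_{lm}$ in as general a theory as possible.

Horowitz, Kolanowski, Remmen and Santos \cite{HKRS} obtained these corrections
for the lowest axisymmetric modes of the parity-preserving cubic and quartic
theories. Cano and David \cite{CD} treated all $(l,m)$ and all five operators
with up to eight derivatives, using the modified Teukolsky formalism
\cite{Li,HZ,CFHM}. For each operator they solved for the corrected background,
reconstructed the metric perturbation, and reduced $\delta B_{lm}$ to an
integral whose integrand is supplied in a computer file. They evaluated it
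exactly for individual $m=0$ modes, numerically for $m\neq0$, and analytically in
the eikonal limit. For parity-breaking theories they used a theory-independent
polarization, first noticed in \cite{CFHM2}, which they checked but did not
prove in general. Later work has addressed eikonal modes near extremality
\cite{CDV0,CDV}, numerical quasinormal modes at high spin \cite{BS}, analytic
corrected backgrounds \cite{HLY} and couplings to scalar fields \cite{LHY}. We
know of no expression for $\delta B_{lm}$ that covers a general curvature
Lagrangian, and of no closed form valid for all $l$.

In this paper we obtain both. For any Lagrangian $L$ that is algebraic in the
curvature, we show that to first order in $L$
\begin{equation}\label{intro}
\delta B^{\pm}_{lm}=\A\pm\sqrt{(\re\F)^2+\frac{\K^2}{D^2}(\im\F)^2}\,,
\end{equation}
where $D$ and $\K$ are the angular and radial Starobinsky--Teukolsky constants.
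The integrals $\A$ and $\F$ are given in \eqref{Afinal} and \eqref{Ffinal} in
terms of the first two derivatives of $L$ on the uncorrected throat.

We borrow two tools. One is the conformally Walker form of algebraically special
metrics, due to Pleba\'nski and Robinson \cite{PR}. The other is the family of
deformations of Pleba\'nski's chiral action found by Bengtsson and Krasnov
\cite{Pleb,Beng,Kras}, whose spherical solutions were studied in \cite{KS}.
Chiral methods have also been applied recently to the decoupling of Kerr
perturbations in GR \cite{GKS} and to isospectrality \cite{Weller}. By
themselves they do not reach terms that mix the two halves of the Weyl tensor,
such as the quartic correction of string theory. Our main observation is that on
the extremal throat the mixing reduces to a single square.

The paper is organized as follows. Section~\ref{s2} reviews the throat and its
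perturbations in GR. In Section~\ref{s3} we split the Lagrangian and find the
corrected geometry. In Section~\ref{s4} we compute the $2\times2$ matrix that
governs the shifts. In Section~\ref{s5} we diagonalize it, derive the closed
forms and compare with \cite{CD}. Section~\ref{s6} deals with tidal forces, and
we conclude in Section~\ref{s7}. Appendix~\ref{app} contains the integrations by
parts.

\section{Review: the extremal Kerr throat}\label{s2}

We set the mass to one and define, for $x=\cos\theta$,
\begin{equation}
z=1-ix,\qquad \zb=2-z,\qquad \Sigma=z\zb,\qquad P=1-x^2=2-\Sigma .
\end{equation}
A prime denotes $d/dz=i\,d/dx$, so that $\zb'=-1$. Integrals without an explicit
measure are $\int_{-1}^1dx$. In ingoing coordinates the near-horizon extremal
Kerr (NHEK) metric \cite{BH} is
\begin{equation}\label{nhek}
\begin{gathered}
ds^2=\Sigma\,e^+e^--\frac{4P}{\Sigma}\,\eta^+\eta^-,\\
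e^+=dv,\qquad e^-=2d\rho-\rho^2dv,\qquad
\eta^\pm=\frac{\Sigma}{2P}\,dz\pm(d\psi+\rho\,dv).
\end{gathered}
\end{equation}
It has $\sqrt{-g}=2\Sigma$, and its nonzero Weyl scalars are $\Psi_2=-z^{-3}$ and
$\bar\Psi_2=-\zb^{-3}$. For complex perturbations, barred and unbarred Weyl
scalars are independent.

On an AdS$_2$ field of charge $q$, with covariant derivative $d+q\rho\,dv$, the
$SL(2,\mathbb R)$ Casimir acts as
\begin{equation}\label{cas}
\Cas=\partial_\rho\left(2\partial_v+2q\rho+\rho^2\partial_\rho\right)+q(q-1).
\end{equation}
The operator $\partial_\rho$ raises $q$ by one and preserves the eigenvalue of
$\Cas$. A mode of $\delta\Psi_4$ proportional to $e^{im\psi}$ has $q=2-im$. Its
radial Teukolsky equation is $\Cas=E$, where in the conventions of \cite{CD}
\begin{equation}
E=B_{lm}+4-\tfrac74m^2 .
\end{equation}
The angular equation is
\begin{equation}\label{ang}
(PS')'=\left[E-4+2im(z-1)+m^2\left(2-\frac P4\right)+\frac{(2z-2+im)^2}{P}\right]S .
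\end{equation}
Here $S$ is the real spheroidal harmonic of spin $-2$ at $a\omega=m/2$, which we
normalize by $\int S^2=1$. The harmonic of spin $+2$ is $\tilde S(x)=\pm S(-x)$.
The Starobinsky--Teukolsky identities \cite{TP} read
\begin{equation}\label{TS}
\nabla_+^4(PS)=D\,\frac{\tilde S}{P},\qquad \nabla_-^4(P\tilde S)=D\,\frac SP,\qquad
\nabla_\pm=\partial_z\pm\frac{im\Sigma}{2P}.
\end{equation}
We fix the sign of $\tilde S$ so that $D>0$.\footnote{If $D$ vanished, $S$ would
be $(1-x)^{m/2-1}(1+x)^{-m/2-1}e^{mx/2}$ times a cubic polynomial. Regularity
requires at least four zeros of this polynomial at $x=\pm1$, counted with
multiplicity.} This constant is called $D_2$ in \cite{CD}, and
$\K^2=D^2+36m^2$.

\subsection{Hertz modes in Walker coordinates}

A conformally Walker metric has the form
\begin{equation}\label{walker}
ds^2=\Omega^2(p)\left(2\,dp_A\,dv^A+Q_{AB}\,dv^Adv^B\right),\qquad A=1,2 .
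\end{equation}
We use three standard properties, which hold for arbitrary $Q_{AB}(p,v)$
\cite{PR}.
\begin{enumerate}
\item[(i)] The volume form does not depend on $Q$, and $\sqrt{-g}R$ is affine in $Q$.
\item[(ii)] One half of the Weyl tensor is algebraically special. Its invariants
depend only on $\Omega^{-2}\partial^2Q_{AB}/\partial p_A\partial p_B$.
\item[(iii)] The other half is linear in $Q$. It is given by the quartic
polynomial $-\frac12\Omega^{-2}\partial_n^2Q(n^\perp,n^\perp)$, where $n_A$ is
constant, $\partial_n=n_A\partial/\partial p_A$ and $n^\perp=(n_2,-n_1)$.
\end{enumerate}
The metric \eqref{nhek} takes this form with $\Omega=\zb$ and
\begin{equation}
v^1=v,\qquad dv^2=\frac{\Sigma\,dz}{2P}-d\psi,\qquad p_1=\frac{\rho z}{\zb},\qquad p_2=-\frac2{\zb}.
\end{equation}
The special half is the barred one. At a given point we write
$\partial_n=\alpha\,\xi_1+\beta\,\xi_2$, where
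\begin{equation}
\xi_1=\frac{\zb}{z}\partial_\rho=\frac{\partial}{\partial p_1},\qquad
\xi_2=-\frac{\zb^2}{2}\partial_z=\frac{\partial}{\partial p_2}-\rho\frac{\partial}{\partial p_1}.
\end{equation}
The quartic in (iii) is then $\sum_b\binom4b\Psi_{4-b}\,\alpha^{4-b}\beta^b$. On
NHEK it equals $-6\alpha^2\beta^2/z^3$, which confirms the normalization.

The radiation-gauge perturbation generated by a Hertz potential $\W$
\cite{CCK,Wald} is, in these coordinates,
\begin{equation}\label{hertz}
\delta Q(n^\perp,n^\perp)=\partial_n\!\left(\zb^{-4}\partial_n\W\right),\qquad
\W=P\,S(x)\,R(v,\rho)\,e^{im\psi}.
\end{equation}
We call it $h^{\rm I}[R]$. It solves the linearized Einstein equations when $R$,
which has charge $-2-im$, satisfies $\Cas R=ER$. For any $R$ it leaves the scalar
in (ii) unchanged. Since $\zb^{-1}$ is linear in $p$, it changes the quartic by
$-\frac12\zb^{-3}\partial_n^4(\zb^{-3}\W)$. The components of $\xi_2$ are
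constant along $\xi_2$, so the mixed derivatives are $\xi_2^b\xi_1^{4-b}$. Using
$(\zb^2\partial_z)^b=\zb^{b+1}\partial_z^b\,\zb^{b-1}$ we get
\begin{equation}\label{dPsi}
\delta\Psi_{4-b}=\left(-\tfrac12\right)^{b+1}\zb^{\,b-2}\,u_b\;\partial_\rho^{4-b}R\;e^{im\psi},
\end{equation}
where we define
\begin{equation}\label{ub}
u_b=\nabla_+^b\!\left(z^{b-4}PS\right),\qquad
\tilde u_b=\nabla_-^b\!\left(z^{b-4}P\tilde S\right).
\end{equation}
For azimuthal number $-m$, the functions $S$ and $u_b$ are replaced by $\tilde S$
and $\tilde u_b$.

The complex conjugate construction gives a second family $h^{\rm II}[R]$. Its
potential contains $\tilde S$ for azimuthal number $m$, and $S$ for $-m$. The
first family has $\delta\bar\Psi_4=0$ and the second has $\delta\Psi_4=0$. As in
\cite{CD}, we study the radiative modes $l\geq2$ spanned by these two families,
and we follow them perturbatively in the couplings.

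\section{Near-horizon geometries in higher-derivative gravity}\label{s3}

We consider the action
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\,(R+L),
\end{equation}
where $L$ is real, algebraic in the curvature and analytic near the values taken
on NHEK. We work to first order in $L$. Terms containing the Ricci tensor can
then be removed by a field redefinition, so $L$ is a function of the Weyl tensor.

\subsection{Splitting the Lagrangian}

Near NHEK each half of the Weyl tensor has a nondegenerate eigenvalue. We can
therefore choose a frame with $\Psi_1=\Psi_3=\bar\Psi_1=\bar\Psi_3=0$, and we
denote by $\Psi=-\zeta^{-3}$ the value of $\Psi_2$ in this frame. The basic
invariants are
\begin{equation}
I=3\Psi^2+\Psi_0\Psi_4,\qquad J=\Psi\,(\Psi_0\Psi_4-\Psi^2),
\end{equation}
together with $\bar I$ and $\bar J$. Comparing with
$I=3\Psi_2^2-4\Psi_1\Psi_3+\Psi_0\Psi_4$ shows that in a nearby frame, to second order,
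\begin{equation}\label{eig}
\Psi=\Psi_2-\frac{2\Psi_1\Psi_3}{3\Psi_2}.
\end{equation}
To second order in perturbations any Lagrangian reads
\begin{equation}\label{FG}
L=F(\Psi,\bar\Psi)+G\,\Psi_0\Psi_4+\bar G\,\bar\Psi_0\bar\Psi_4 ,
\end{equation}
where $G$ is needed only on the background.

On NHEK we have $\zeta=z$ and $\bar\zeta=\zb$, so that $\zeta+\bar\zeta=2$ is
constant. We define a function $f(z)$ by
\begin{equation}\label{fdef}
f'=\frac{\partial F}{\partial\zeta}\bigg|_{\zeta=z,\;\bar\zeta=\zb},\qquad \re f=\frac F2 .
\end{equation}
The two conditions are compatible because $F$ is real. They fix $f$ up to an
imaginary constant, which cancels below. The difference
$F-f(\zeta)-\bar f(\bar\zeta)$ and its first derivatives vanish on the line
$\zeta+\bar\zeta=2$, and its mixed second derivative is $F_{\zeta\bar\zeta}$.
Hence, up to cubic terms,
\begin{equation}\label{split}
L=L_++\bar L_++\tfrac12F_{\zeta\bar\zeta}\,(\zeta+\bar\zeta-2)^2,\qquad
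L_+=f(\zeta)+G\,\Psi_0\Psi_4 .
\end{equation}
Here $G$ is regarded as a function of $\zeta$, so $L_+$ depends on one half of the
Weyl tensor only. The last term in \eqref{split} has no first variation and does
not correct the background. All first-order effects are additive in $L$, so it
remains to solve the chiral theory $R+L_+$.

\subsection{The chiral theory}

Consider the deformed Pleba\'nski action \cite{Pleb,Beng,Kras}
\begin{equation}
\int\Big[\B^i\wedge\Theta^i-\tfrac12X_{ij}\,\B^i\wedge\B^j+\mu\,H(X)\Big],\qquad
H=\operatorname{tr}X+L_+ ,
\end{equation}
where $\Theta^i$ is the curvature of an $SO(3,\mathbb C)$ connection and $\mu$ is
a Lagrange multiplier four-form. For $L_+=0$ this is GR, and every field other
than the metric is auxiliary. We normalize $X$ to be twice the self-dual
curvature, so that a cosmological constant gives $\operatorname{tr}X=2\Lambda$.
To first order, the deformation may be evaluated on the undeformed auxiliary
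fields. The theory is therefore equivalent to $R+L_+$ by a local covariant field
redefinition; see \cite{Kras} for the reduction to metric form.

We use a gauge in which $X$ is block diagonal, with eigenvalues $X_3$ and
$X_\perp\pm\sqrt{X_+X_-}$. In GR, $X_\perp=2\Psi$, $X_+\propto\Psi_4$ and
$X_+X_-=4\Psi_0\Psi_4$. In a null basis the connection is $(W^\pm,a)$ and the
two-forms are $(\B^\pm,b)$. The field equations are $H=0$ and
\begin{equation}\label{pleb}
\begin{gathered}
\Theta^\pm\equiv dW^\pm\pm a\wedge W^\pm=X_\perp\B^\pm+X_\pm\B^\mp,\qquad
\Theta^3\equiv da+\tfrac12W^-\wedge W^+=X_3\,b,\\
d\B^\pm\pm a\wedge\B^\pm=\pm W^\pm\wedge b,\qquad
db=\tfrac12\left(W^+\wedge\B^--W^-\wedge\B^+\right),\\
b\wedge\B^\pm=0,\qquad \B^+\wedge\B^-=-\tfrac\nu2\,b\wedge b,\qquad
\B^\pm\wedge\B^\pm=-2\kappa X_\pm\,b\wedge b .
\end{gathered}
\end{equation}
Here $\nu=2H_{X_\perp}/H_{X_3}$ and $\kappa=H_{X_+X_-}/H_{X_3}$, where the last
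derivative is with respect to the product $X_+X_-$. To first order, $\kappa=G/4$.

Let $\chi=d\psi/\Gamma+\rho\,dv$ for a constant $\Gamma$, and let
$\varepsilon=d\chi=d\rho\wedge dv$. We take $X_\pm=0$ and
\begin{equation}\label{bg}
a=\rho\,dv+A\chi,\quad W^\pm=w\,e^\pm,\quad b=U\varepsilon+dy\wedge\chi,\quad
\B^\pm=yw\,(r\,dy\pm\chi)\wedge e^\pm ,
\end{equation}
where $A,w,U$ are functions of $y$ and $r=w_y/(Aw)$. With $\Delta=X_3-X_\perp$,
the equations \eqref{pleb} become
\begin{equation}\label{bgeq}
X_\perp=\frac Ay,\qquad X_3=A_y,\qquad (Uy\Delta)_y=y\Delta,\qquad 1+A+w^2=X_3U .
\end{equation}
They imply $\nu=-2\,dX_3/dX_\perp=4ry^2w^2/U$, as the algebraic equations
require. The constraint $H=0$ is $X_3+2X_\perp=-f$. NHEK corresponds to
\begin{equation}
y=z,\qquad A=-\frac2{z^2},\qquad U=-\frac\Sigma2,\qquad w^2=-\frac P{z^2},\qquad\Gamma=1 .
\end{equation}
The poles are the zeros of $w^2$. The fields are smooth there, after the gauge
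rotation $e^{\pm i\psi}$, if $A=\mp i\Gamma$ at the two poles.

To keep the poles fixed we define $z$ by $A=-2\Gamma/z^2$, and we write
\begin{equation}\label{exp}
y=z(1+k),\qquad w^2=-\Gamma\frac{P}{z^2}(1-\varpi),\qquad\Gamma=1+\Gamma_1 .
\end{equation}
Regularity now means that $\varpi$ is smooth at $x=\pm1$. To first order, the
constraint and \eqref{bgeq} give
\begin{equation}\label{exp2}
\lambda\equiv zk'=\frac{z^3f}4,\qquad
\Delta=\frac{6\Gamma}{z^3}\left(1-k-\tfrac23\lambda\right),\qquad
2U\Delta=(3+\lambda)\,\Gamma\left(\frac{P\varpi-2\zb}{z^2}-\Gamma_1\right).
\end{equation}
The remaining equation, $(Uy\Delta)'=y\Delta\,y'$, becomes
\begin{equation}\label{varpi}
\left(\frac{P\varpi}{z}\right)'=\Gamma_1+\zb\,j,\qquad
j\equiv\frac{(z^6f)'}{6z^4},\qquad \Gamma_1=-\frac12\int\zb\,j .
\end{equation}
The value of $\Gamma_1$ follows because $P\varpi$ must vanish at both poles. Thus
$\varpi$ is determined by one quadrature. The constant of integration in $k$ only
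rescales the solution. For the full theory \eqref{split} we have
$\Gamma=1+2\re\Gamma_1$.

\section{Perturbation theory}\label{s4}

\subsection{The shift matrix}

The corrected metric has the symmetries of NHEK, so it can be written as
\begin{equation}\label{corr}
ds^2=g_1(x)\,e^+e^--g_2(x)\,\eta^+\eta^-,\qquad
\eta^\pm=dt(x)\pm(d\psi+\Gamma\rho\,dv).
\end{equation}
The factor $e^{im\psi}$ now contributes $-i\Gamma m$ to the AdS$_2$
charge.\footnote{The radial equation is therefore that of Kerr with
$B_{lm}\to B_{lm}+\delta B_{lm}$, and with $2\bar\omega(\Gamma m-is)/\rho$ as its
term linear in the frequency. In the version of \cite{CD} that we follow, this
term appears with $m$ in place of $\Gamma m$. The difference does not affect
static or axisymmetric modes, nor the definition of $\delta B_{lm}$.} We take a
perturbation $h=h^{\rm I}[R_1]+h^{\rm II}[R_2]$ with azimuthal number $m$, and a
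test perturbation $\check h=h^{\rm II}[\check R_1]+h^{\rm I}[\check R_2]$ with
azimuthal number $-m$ and compactly supported $\check R_i$. We extend both to
\eqref{corr} in any regular $SL(2,\mathbb R)$-covariant way. By symmetry, the
second variation $\mathcal S''[h,\check h]$ reduces to a matrix of polynomials
in $\Cas$, acting between $\partial_\rho^2\check R_i$ and $\partial_\rho^2R_j$.

In GR this matrix follows from Wald's adjoint identity \cite{Wald}. The identity
states that pairing the linearized Einstein tensor of any $h$ with a Hertz
perturbation is the same as pairing the Hertz potential with the Teukolsky
operator acting on a Weyl scalar of $h$. That scalar is $\delta\Psi_4$ for a test
mode of type II and $\delta\bar\Psi_4$ for one of type I. By \eqref{dPsi}, the
matrix is therefore diagonal and proportional to $\Cas-E$.

The coefficient is fixed by the term containing $\partial_v\partial_\rho$. It
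comes from $\frac12\sqrt{-g}\,\check h^{\mu\nu}\Box h_{\mu\nu}$, with
$\Box\supset2\Sigma^{-1}\partial_v\partial_\rho$. In the contraction of the two
families only the $(\eta^-)^2$ component of $h^{\rm I}$, which is
$z^{-2}\partial_\rho^2\W$, and its conjugate contribute. They give
$\check h^{\mu\nu}h_{\mu\nu}=\frac14S^2\,\partial_\rho^2\check R_1\partial_\rho^2R_1$.
Including the corrections, we obtain
\begin{equation}\label{Mdef}
\mathcal S''[h,\check h]=\frac\pi2\int dv\,d\rho\;\sum_{i,j}\partial_\rho^2\check R_i
\left[(\Cas-E)\,\delta_{ij}-\M_{ij}\right]\partial_\rho^2R_j ,
\end{equation}
up to terms of order $L$ that contain a factor $\Cas-E$.

Changing the extension of $h$ or $\check h$ produces only terms of this last
kind, and so does a covariant field redefinition. The constant matrix $\M$ is
thus unambiguous and linear in $L$. On a solution, \eqref{Mdef} vanishes for all
$\check R_i$, so $\Cas=E+\M$. The shifts $\delta B^\pm_{lm}$ are the eigenvalues
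of $\M$, and the polarizations are its eigenvectors.

The symmetry of $\mathcal S''$ and complex conjugation give, also for complex $L$,
\begin{equation}\label{sym}
\M_{22}(m)=\M_{11}(-m),\qquad \M_{11}[\bar L]=\overline{\M_{11}[L]},\qquad
\M_{12}[\bar L]=\overline{\M_{21}[L]} .
\end{equation}

\subsection{Off-diagonal entries}

The entry $\M_{21}$ pairs two modes of type I. The corrected metric \eqref{corr}
is again conformally Walker, with
\begin{equation}
v^2=t-\psi,\qquad \Omega^2=g_1\exp\Big(-\Gamma\!\int\frac{g_2}{g_1}\,dt\Big),\qquad
p_1=\frac{\rho\,g_1}{\Omega^2},\qquad dp_2=-\frac{g_2\,dt}{\Omega^2}.
\end{equation}
We extend both modes as variations of $Q_{AB}$ in these coordinates. By property
(i), the second variation of the Einstein--Hilbert term then vanishes
identically. The background correction therefore does not enter $\M_{21}$.

In the term $\sqrt{-g}L$, the volume form and the barred invariants do not vary,
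while the $\Psi_n$ vary linearly. Only the Hessian of $L$ survives. By
\eqref{eig} and \eqref{FG}, the quadratic part of $L$ is
\begin{equation}
\tfrac12F_{\Psi\Psi}\,\delta\Psi_2^2-\frac{2F_\Psi}{3\Psi}\,\delta\Psi_1\delta\Psi_3
+G\,\delta\Psi_0\delta\Psi_4 .
\end{equation}
After integrating by parts in $\rho$, \eqref{dPsi} turns
$\delta\Psi_{4-b}[h]\,\delta\Psi_b[\check h]$ into
$\frac{(-1)^b}{64}u_b\tilde u_{4-b}\,\partial_\rho^2R_1\partial_\rho^2\check R_2$.
Comparing with \eqref{Mdef}, we find $\M_{21}=\F$, where
\begin{equation}\label{Ffinal}
\F=-\frac18\int\Sigma\left[F_{\Psi\Psi}\,u_2\tilde u_2
+\frac{2F_\Psi}{3\Psi}\left(u_1\tilde u_3+u_3\tilde u_1\right)
+G\left(u_0\tilde u_4+u_4\tilde u_0\right)\right].
\end{equation}
For real $L$ we have $\M_{12}=\bar\F$.

\subsection{Diagonal entries}

We compute $\M_{11}$ for each term of \eqref{split}. For $L_+$, we first show
that $X_+$ obeys a decoupled equation.

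Since $b\wedge b\neq0$, we can define maps $K^\pm$ on one-forms by
$(K^\pm\beta)\wedge b=\beta\wedge\B^\pm$. Because $b\wedge\B^+=0$, the
Cayley--Hamilton identity for two-forms gives
\begin{equation}
(K^+)^2=-\frac{\B^+\wedge\B^+}{b\wedge b}=2\kappa X_+ .
\end{equation}
Let $\mathcal D$ be the derivative covariant with respect to $a$. The Bianchi
identity $\mathcal D\Theta^+=W^+\wedge\Theta^3$ and the equations \eqref{pleb} give
\begin{equation}\label{bianchi}
\Delta\,W^+=K^+dX_\perp+K^-\mathcal DX_+-X_+W^- .
\end{equation}
They also show that the three-form $T=W^+\wedge\B^+=(K^+W^+)\wedge b$ satisfies
\begin{equation}\label{DT}
\mathcal DT=\Theta^+\wedge\B^+=-\left(2\kappa X_\perp+\tfrac\nu2\right)X_+\,b\wedge b .
\end{equation}

When we apply $K^+$ to \eqref{bianchi}, every term on the right contains $X_+$.
At linear order, all its coefficients may be evaluated on the background
\eqref{bg}. There $dX_\perp=\Delta\,dy/y$, $W^-=-K^-dy/y$ and $K^+K^-=\nu\,\pi_+$.
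The projector $\pi_+$ keeps $e^+$ and $r\,dy+\chi$, and annihilates $e^-$ and
$r\,dy-\chi$. With $\Phi=yX_+$ we obtain
\begin{equation}
T=\left[\frac{\nu}{y\Delta}\,\pi_+\mathcal D\Phi+\frac{2\kappa\Phi}{y^2}\,dy\right]\wedge b .
\end{equation}
The field $\Phi$ has AdS$_2$ charge $q=2-i\Gamma m$, and the $\chi$ component of
$\mathcal D\Phi$ is $(2A+i\Gamma m)\Phi$. Substituting in \eqref{DT} gives
\begin{equation}\label{exact}
(\partial_y-V)\frac{4yw^2}{\Delta}(\partial_y+V)\Phi
+\frac{\nu}{y\Delta}\left[\Cas-q(q-1)+2U\Delta\right]\Phi
-\frac{4i\Gamma m\,\kappa U}{y^2}\,\Phi=0 ,
\end{equation}
where $V=(2+i\Gamma m/A)\,w_y/w$. In GR, setting $\Phi=S/z$ reproduces
\eqref{ang}. At zeroth order $X_+$ is proportional to $\partial_\rho^4R_1$ and
does not involve $R_2$. Hence $\M_{11}[L_+]$ is the shift of the eigenvalue of
$\Cas$ in \eqref{exact}.

We insert \eqref{exp} and \eqref{exp2} and set
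$\Phi=(1-\frac k2+\frac\lambda6)\hat\Phi$. To first order \eqref{exact} becomes
\begin{equation}\label{first}
(\partial_z-\hat V)\,\Gamma z^2P(1-\varpi)\,(\partial_z+\hat V)\hat\Phi
=z^2\Big(1+\frac{z^2j}2\Big)\left[\Cas-q(q-1)+2U\Delta\right]\hat\Phi
+\frac{3im\,G\zb}{4z}\hat\Phi ,
\end{equation}
with
\begin{equation}
\hat V=V_0-\Big(1-\frac{imz^2}4\Big)\varpi'-\frac\lambda z+\frac{zj}4,\qquad
V_0=\frac1P\Big(\frac{im\Sigma}2-\frac{2\zb}z\Big).
\end{equation}
The exponents at the poles are unchanged, so ordinary eigenvalue perturbation
theory applies. We multiply by $\Phi_0=S/z$, integrate, and use two identities
that hold for any smooth $\phi$:
\begin{align}
\int\phi\,z^2P\,\Phi_0(\partial_z+V_0)\Phi_0&=\int S^2\,\mathcal O[\phi],\\
\int\phi\,z^2P\,[(\partial_z+V_0)\Phi_0]^2
&=-\int S^2\left\{\mathcal O[\phi']+\phi\Big(E+m^2-2+3im-\frac{6\zb}{z^2}\Big)\right\}.
\end{align}
The second follows from the zeroth-order equation, and
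\begin{equation}
\mathcal O[\phi]=-\tfrac12(P\phi)'+\Big(\frac{im\Sigma}2-z+4-\frac6z\Big)\phi .
\end{equation}
The terms in $\lambda$ simplify through
$\mathcal O[2\lambda/z]=-\frac32Pj+im\zb\lambda-2\zb\lambda/z^2$. The result is
$\M_{11}[L_+]=\int S^2\,\V$, where
\begin{equation}\label{Vfinal}
\begin{aligned}
\V={}&\Gamma_1\,(E+1-m^2)-\Big(\varpi+\frac{z^2j}2\Big)\Big(E+m^2+1+3im-\frac6{z^2}\Big)\\
&+\mathcal O\Big[\Big(1-\frac{imz^2}2\Big)\varpi'-\frac{zj}2\Big]
-\frac{im\,\zb}{4z^3}\left(3G-z^6f\right).
\end{aligned}
\end{equation}
For the topological term $L_+=I$ we have $j=0$ and $3G=z^6f$, so $\V$ vanishes, as
it must.

By \eqref{sym}, $\bar L_+$ contributes the complex conjugate. It remains to
evaluate the square in \eqref{split}. A mode of type I varies only $\zeta$ and a
mode of type II varies only $\bar\zeta$, so its mixed second variation is
$F_{\Psi\bar\Psi}\,\delta\Psi_2[h]\,\delta\bar\Psi_2[\check h]$. With \eqref{dPsi}
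we arrive at
\begin{equation}\label{M11}
\M_{11}=2\re\int S^2\,\V-\frac18\int\Sigma\,F_{\Psi\bar\Psi}\,|u_2|^2 .
\end{equation}

\section{Corrections to the angular separation constants}\label{s5}

\subsection{General formula and polarizations}

Equations \eqref{sym}, \eqref{Ffinal} and \eqref{M11} determine $\M$ completely.
Its four entries obey one further relation.

The throat has an isometry that reverses the static time and the azimuthal angle.
It preserves the orientation, so it is a symmetry of every theory we consider,
and it exchanges $m$ with $-m$. Composing with it turns \eqref{Mdef} into a
symmetric form on the two-dimensional space of polarizations. Thus $\M$ is
self-adjoint with respect to the nondegenerate form defined by the Einstein term.
Such matrices form a three-dimensional space that contains the identity and does
not depend on $L$.

We identify this space from the example $L=G(\zeta)\Psi_0\Psi_4$. It has
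$\M_{12}=0$, and \eqref{TS}, \eqref{sym}, \eqref{Ffinal} and \eqref{Vfinal} give
\begin{equation}
\M_{11}-\M_{22}=-\frac{3im}4\int\frac{\zb G}{z^3}(S^2+\tilde S^2),\qquad
\M_{21}=-\frac D8\int\frac{\zb G}{z^3}(S^2+\tilde S^2).
\end{equation}
This matrix, that of the conjugate Lagrangian and the identity are independent
for generic $G$. All three satisfy
\begin{equation}\label{relation}
\M_{11}-\M_{22}=\frac{6im}D\,(\M_{21}-\M_{12}),
\end{equation}
which therefore holds for every $L$. For real $L$ we conclude that
\begin{equation}\label{Mfinal}
\M=\A\,\mathbf 1+\begin{pmatrix}-\frac{6m}D\im\F&\bar\F\\[2pt] \F&\frac{6m}D\im\F\end{pmatrix},
\end{equation}
where
\begin{equation}\label{Afinal}
\A=2\re\int S^2\,\V-\frac18\int\Sigma\,F_{\Psi\bar\Psi}\,|u_2|^2+\frac{6m}D\im\F .
\end{equation}
The eigenvalues of \eqref{Mfinal} are those announced in \eqref{intro}, and this
is our main result. To apply it, one reads off $F$ and $G$ from \eqref{FG},
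obtains $f$, $j$ and $\varpi$ from \eqref{fdef} and \eqref{varpi}, and evaluates
\eqref{Ffinal} and \eqref{Afinal}. The shifts are always real. They also apply to
the near-extremal throat, which is locally isometric to the extremal one.

The reflection $x\to-x$ exchanges the two Hertz families. If $L$ preserves
parity, $\F$ is therefore real, and $\delta B^\pm_{lm}=\A\pm\F$ for $R_2=\pm R_1$.
If $L$ is parity odd, then $\A=0$ and $\F$ is imaginary. In this case the shifts
are opposite, $\pm\K|\F|/D$, and the eigenvectors of \eqref{Mfinal} have
\begin{equation}\label{pol}
\frac{R_2}{R_1}=-\frac{iD}{6m\pm\K}
\end{equation}
in every theory. In the notation of \cite{CD}, the ratio of the amplitudes of
$\delta\bar\Psi_4$ and $\delta\Psi_4$ is $q_{-2}P^*_{-2}/P_{-2}$. The polarization
proposed there has $P^*_{-2}=-P_{-2}$ and $q_{-2}=iD/(6m\pm\K)$. It coincides with
\eqref{pol}, which proves it.

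\subsection{Cubic and quartic theories}

The cubic Riemann invariant of \cite{CD} is $48(J+\bar J)$, and the quadratic
invariants are $\C=8(I+\bar I)$ and $\tilde\C=\pm8i(I-\bar I)$. The sign depends on
the orientation. We use the basis
\begin{equation}
L_c=48(J+\bar J),\qquad L_d=\C^2-\tilde\C^2=128(I^2+\bar I^2),\qquad
L_s=\C^2+\tilde\C^2=256\,I\bar I .
\end{equation}
In terms of the dimensionless couplings of \cite{CD}, and with
$\alpha_{s}=\frac12(\alpha_1+\alpha_2)$ and $\alpha_d=\frac12(\alpha_1-\alpha_2)$,
\begin{equation}\label{five}
\begin{aligned}
\A&=\alpha_{\rm ev}\A_c+\alpha_d\A_d+\alpha_s\A_s,\\
\F&=(\alpha_{\rm ev}\pm i\alpha_{\rm odd})\F_c+\left(\alpha_d\pm\tfrac i2\alpha_3\right)\F_d+\alpha_s\F_s .
\end{aligned}
\end{equation}
The inputs for $\A$ are as follows:
\begin{equation}
\begin{array}{c|cccc}
 & f' & G & F_{\Psi\bar\Psi} & \Gamma-1\\ \hline
L_c & (48\,z^{-9})' & -48\,z^{-3} & 0 & 1/7\\
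L_d & (1152\,z^{-12})' & 768\,z^{-6} & 0 & 32/5\\
L_s & -13824\,z^{-7}\zb^{-6} & 768\,\zb^{-6} & 9216\,\Sigma^{-3} & 480+315\pi/2
\end{array}
\end{equation}
The last column is computed from \eqref{varpi}, and it agrees with the metrics
found in \cite{HKRS,CD}. For $L_c$ and $L_d$, $\varpi$ is a polynomial in $1/z$.
For instance, $L_c$ has $j=-24z^{-8}$ and
\begin{equation}\label{varpic}
14\,\varpi=1-\frac5z-\frac{12}{z^2}-\frac{14}{z^3}-\frac4{z^4}+\frac{20}{z^5}+\frac{48}{z^6}.
\end{equation}
The integrations by parts in Appendix~\ref{app} shorten \eqref{Ffinal} to
\begin{align}
\F_c&=-720\int\left[\frac{3-z}{z^8}\,\nabla_+(PS)\,\nabla_-(P\tilde S)
-\frac{4(15-4z)}{z^{10}}\,P^2S\tilde S\right],\label{Fc}\\
\F_d&=-1152\int\left[\frac{\zb}{z^5}\,u_2\tilde u_2+\frac{504-140z}{z^{13}}\,P^2S\tilde S\right],\label{Fd}\\
\F_s&=-161280\int\frac{P^2S\tilde S}{z^3\,\zb^{\,9}},\label{Fs}
\end{align}
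for all $l$ and $m$.

Equation \eqref{five} shows that the parity-odd cubic shift is $\K/D$ times half
the splitting of the parity-even one. For $l=m=2$, where $B_{22}\approx-1.456$,
this factor is $2.32$. The entries in Table~2 of \cite{CD} give
$12.28/5.29\approx2.32$.

\subsection{Axisymmetric modes}

For $m=0$ we have $E=l(l+1)$, $D=E(E-2)$ and
$S=\tilde S\propto(1-x^2)\,d^2P_l/dx^2$, where $P_l$ is the Legendre polynomial.
All the integrals reduce to the moments
\begin{equation}
\mu_n=\int\frac{S^2}{z^n},\qquad
\sigma_n=\int\frac{S^2}{\Sigma^n}=\sum_{i=1}^n\binom{2n-i-1}{n-1}\frac{\mu_i}{2^{2n-i-1}} .
\end{equation}
These are known in closed form. The polynomials $d^2P_l/dx^2$ are orthogonal with
weight $(1-x^2)^2$, and their functions of the second kind are proportional to
$d^2Q_l/dx^2$. Therefore
\begin{equation}\label{gen}
\mathcal G(t)\equiv\int\frac{S^2}{t-x}=\frac{2l+1}{D}\,(1-t^2)^2\,\frac{d^2P_l}{dt^2}\frac{d^2Q_l}{dt^2},\qquad
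\mu_n=-\frac{i^{\,n}\,\mathcal G^{(n-1)}(-i)}{(n-1)!}.
\end{equation}
Since $Q_0(-i)=i\pi/4$, every moment lies in $\mathbb Q+\pi\mathbb Q$. We show in
Appendix~\ref{app} that, for every $l\ge2$,
\begin{align}
\A_c&=\tfrac47D\,(\mu_3+2\mu_4),\label{c1}\\
\F_c&=-\tfrac27D\left[(E+9)\mu_2-8(E-6)\mu_3-2(4E-9)\mu_4\right],\\
\A_d&=\tfrac{1152}5\left[(180-3E)\mu_9-(2E+250)\mu_{10}+170\mu_{11}+110\mu_{12}\right],\\
\F_d&=\tfrac{1152}5\big[(5E^2-26E+252)\mu_8-(10E^2-236E+3544)\mu_9\nonumber\\
&\qquad\qquad-(268E-5868)\mu_{10}+(240E-5000)\mu_{11}\big],\label{c4}\\
\A_s&=-1152\big[(E^2-42E+490)\sigma_4+(90E-2500)\sigma_5\nonumber\\
&\qquad\qquad-(40E-4120)\sigma_6-2160\,\sigma_7\big],\label{c5}\\
\F_s&=-161280\left[128\sigma_9-320\sigma_8+296\sigma_7-124\sigma_6+22\sigma_5-\sigma_4\right].\label{c6}
\end{align}
As $\K=D$ for $m=0$, the shifts are $\delta B^\pm_{l0}=\A\pm|\F|$, with $\A$ and
$\F$ given by \eqref{five}. The first two multipoles are shown in
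Table~\ref{tab}. They reproduce all the entries in Table~1 of \cite{CD}, which
were obtained by a different method.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\A$, $l=2$ & $\F$, $l=2$ & $\A$, $l=3$ & $\F$, $l=3$\\ \hline
$L_c$ & $\frac{120}7$ & $0$ & $6300\pi-19800$ & $56700\pi-178560$\\
$L_d$ & $192$ & $-1344$ & $-1344$ & $6720$\\
$L_s$ & $-20160-\frac{31185\pi}4$ & $-17280-\frac{23625\pi}4$ &
$141120-\frac{297675\pi}4$ & $\frac{165375\pi}4-120960$\\ \hline
\end{tabular}
\caption{The closed forms \eqref{c1}--\eqref{c6} for $l=2$ and $l=3$.}\label{tab}
\end{table}

\subsection{Eikonal limit}

The limit $m=l\to\infty$ tests the dependence on $m$. In this limit $S^2$
concentrates at $z=1$, $E\simeq-\frac34l^2$ and $\nabla_\pm\simeq\pm il/2$.
Equations \eqref{Afinal} and \eqref{varpic}--\eqref{Fs} then give
\begin{equation}
\A_c\simeq-\tfrac{87}{14}\,l^2,\qquad \F_c\simeq-360\,l^2,\qquad \A_s\simeq\F_d\simeq-72\,l^4 ,
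\end{equation}
while $\A_d$ and $\F_s$ are subleading with respect to $l^4$. These values agree
with the $m=l$ columns in Table~3 of \cite{CD}.

\section{Divergence of tidal forces}\label{s6}

By \eqref{cas}, a static axisymmetric mode has $\delta\Psi_4\propto\rho^{\gamma-2}$
in the ingoing frame, with
\begin{equation}
\gamma=l+\frac{\delta B_{l0}}{2l+1}.
\end{equation}
A negative $\delta B_{20}$ makes the tidal forces diverge on the horizon
\cite{HKRS}. A negative $\delta B_{l0}$ makes their $(l-2)$-th transverse
derivative diverge.

The quartic correction of type II string theory is $\alpha_sL_s$ with
$\alpha_s>0$ \cite{HKRS,CDV}. We now show that it lowers the exponent of every
such mode, for both polarizations. For $l=2$ this is seen in Table~\ref{tab}.
For $l\geq3$, let $s=1/\Sigma\in[\frac12,1]$. Taking the modulus of the integrand
in \eqref{Fs} and using \eqref{c5}, we get
\begin{equation}
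\A_s+|\F_s|\le-1152\int S^2s^4\,p_E(s),
\end{equation}
where
\begin{equation}
p_E(s)=E^2-42E+490+(90E-2500)s-(40E-4120)s^2-2160s^3-140(2s-1)^2 .
\end{equation}
For $E\geq12$ we have $\partial_Ep_E=2E-42+90s-40s^2>0$ on this interval. The
polynomial $p_{12}=-10-860s+3080s^2-2160s^3$ is concave there, and it equals $60$
and $50$ at the endpoints. Hence $p_E>0$, and $\delta B^\pm_{l0}<0$ for all
$l\ge2$.

Our formula also gives the tidal exponent at any order in the curvature. For
$l=2$ we have $S=\frac{\sqrt{15}}4P$. Inserting this in \eqref{local} and
integrating by parts, we find for any $L$
\begin{equation}\label{l2}
\A=-\frac{15}2\re\int j\,(z^6-3z^5+3z^4-4z+4)
-\frac{15}{128}\int\Sigma F_{\Psi\bar\Psi}\left|2-\frac{16}{z^3}+\frac{24}{z^4}\right|^2 .
\end{equation}
In \eqref{Ffinal} we have $u_b=\tilde u_b=\frac{\sqrt{15}}4\partial_z^b(z^{b-4}P^2)$.
For a chiral monomial and its conjugate, the only integrals needed are
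$\int z^{-1}=\frac\pi2$ and
\begin{equation}
\int z^{-n}=\frac{2^{(3-n)/2}}{n-1}\,\sin\frac{(n-1)\pi}4\qquad(n\neq1).
\end{equation}
As an example, take the ten-derivative term $L=\alpha_5(IJ+\bar I\bar J)$. Per unit
coupling it has $f=3z^{-15}$ and $G=-2z^{-9}$, which give $\A=-\frac{45}{728}$ and
$\F=\frac{43935}{32032}$. The terms linear in $\alpha_5$ are
\begin{equation}
\delta B^+_{20}=\frac{41955}{32032}\,\alpha_5,\qquad
\delta B^-_{20}=-\frac{45915}{32032}\,\alpha_5 .
\end{equation}
This operator preserves parity, yet on its own it makes one polarization singular
for either sign of the coupling.

\section{Conclusion}\label{s7}

We have determined the first-order shifts of the separation constants of the
extremal Kerr throat for every Lagrangian that is algebraic in the curvature. The
splitting between the two polarizations depends only on the Hessian of the
Lagrangian. The mean shift needs, in addition, the two quadratures
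\eqref{fdef} and \eqref{varpi}. For the cubic and quartic theories this replaces the
theory-by-theory integrands of \cite{CD} with short expressions, and with closed
forms for all $l$ when $m=0$.

The analysis has three limits. It is first order in the couplings, and it does not
cover operators with derivatives of the curvature, which first survive field
redefinitions beyond eight derivatives. For $m\neq0$ the answer is still an
integral over spheroidal harmonics. Finally, the splitting \eqref{split} relies
on $\zeta$ and $\bar\zeta$ being functionally dependent. This fails on the full
Kerr metric, where the mean shift for a non-chiral Lagrangian needs a further
idea.

\appendix
\section{Integrations by parts}\label{app}

\paragraph{The splitting.} Let $Y_b=\nabla_+^b(PS)$ and
$\tilde Y_b=\nabla_-^b(P\tilde S)$. The derivative of a product $Y_b\tilde Y_c$ is
$Y_{b+1}\tilde Y_c+Y_b\tilde Y_{c+1}$, and the product vanishes at the poles if
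$b+c\le3$. Expanding \eqref{ub} and integrating by parts, each bilinear
$\mathcal B$ in \eqref{Ffinal} satisfies
\begin{equation}
\int z^{4-p}\,\mathcal B=\int z^{-p}\left(a_2\,Y_2\tilde Y_2
+\frac{a_1}{z^2}\,Y_1\tilde Y_1+\frac{a_0}{z^4}\,Y_0\tilde Y_0\right),
\end{equation}
with the coefficients
\begin{equation}\label{table}
\begin{array}{c|ccc}
\mathcal B&a_2&a_1&a_0\\ \hline
u_2\tilde u_2&1&-4p&6p(p+1)\\
u_1\tilde u_3+u_3\tilde u_1&-2&p(p+7)&-3p(p^2+3p+4)\\
u_0\tilde u_4+u_4\tilde u_0&2&-4p(p+1)&p(p+1)(p+2)(p+3)
\end{array}
\end{equation}
For $L_c$ the three bilinears enter with weights $48\Sigma z^{-3}(6,2,-1)$, and
this gives \eqref{Fc}. The combination with weights $(6,4,1)$ has $a_2=a_1=0$ and
$a_0=p(p-1)(p-2)(p-3)$. An identity between linear differential expressions that
holds for all powers holds for any smooth weight $\phi$, so
\begin{equation}
\int\phi\left[6u_2\tilde u_2+4(u_1\tilde u_3+u_3\tilde u_1)+u_0\tilde u_4+u_4\tilde u_0\right]
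=\int\frac1{z^3}\Big(\frac\phi z\Big)''''\,Y_0\tilde Y_0 .
\end{equation}
This combination is the Hessian of $I$, and it yields \eqref{Fd} and \eqref{Fs}.

\paragraph{Axisymmetric modes.} From now on $m=0$. The third-order equation obeyed
by $S^2$ implies that $\int S^2\,\T[\beta]=0$ for any smooth $\beta$, where
\begin{equation}
\T[\beta]=-\left(P(P\beta')'\right)'-16\beta'+E\,(4P\beta'+2P'\beta).
\end{equation}
This is the gauge freedom of the integrand noted in \cite{CD}. For $\beta=z^{-n}$
it gives the recurrence
\begin{equation}\label{rec}
\begin{aligned}
&(n-1)\left[n(n-2)-4E\right]\mu_{n-1}+(2n-1)\left[4E-2n(n-1)\right]\mu_n
+8n(n^2+2-E)\,\mu_{n+1}\\
&\qquad-4n(n+1)(2n+1)\,\mu_{n+2}+4n(n+1)(n+2)\,\mu_{n+3}=0 .
\end{aligned}
\end{equation}
Using \eqref{varpi}, one checks that $\varpi$ and $\Gamma_1$ enter \eqref{Vfinal}
only through $\T$:
\begin{equation}\label{local}
\begin{aligned}
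\V={}&\T\Big[\frac{\zb\varpi}{4z}+\frac{\Gamma_1}4\Big]
+\Big[3+\frac{3P}2-E\Big(\zb^2+\frac{z^2}2\Big)\Big]j\\
&+\Big[\frac{P(z-5\zb)}4-\frac\Sigma2\Big]j'+\frac{P\zb^2}4\,j'' .
\end{aligned}
\end{equation}
With $j=-24z^{-8}$ and $j=-1152z^{-11}$ this gives
\begin{align}
\A_c&=-24\left[(15-3E)\mu_6+(8E-142)\mu_7+(404-8E)\mu_8-496\mu_9+288\mu_{10}\right],\label{r1}\\
\A_d&=-1152\left[(36-3E)\mu_9+(8E-292)\mu_{10}+(782-8E)\mu_{11}-946\mu_{12}+528\mu_{13}\right].
\end{align}

The Legendre equation implies $(Y_1/P)'=(E-2)Y_0/P^2$ and $Y_2'=E\,Y_1/P$. It
follows that
\begin{equation}\label{conv}
\begin{gathered}
\int\phi\,Y_1^2=\int S^2\,\mathcal O_2[P\phi],\qquad
\int\phi\,Y_2^2=\int S^2\,\mathcal O_2\mathcal O_1[\phi],\\
\mathcal O_1=\tfrac12P\partial_z^2-E,\qquad
\mathcal O_2=\mathcal O_1-\tfrac12P'\partial_z+2 .
\end{gathered}
\end{equation}
Applied to \eqref{Fc} and \eqref{Fd}, together with \eqref{table}, these give
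\begin{align}
\F_c&=-720\big[(E-6)\mu_5+(56-5E)\mu_6+(8E-198)\mu_7+(382-6E)\mu_8\nonumber\\
&\qquad\qquad-384\mu_9+192\mu_{10}\big],\\
\F_d&=-1152\big[(-E^2+50E-756)\mu_8+(2E^2-218E+5648)\mu_9+(314E-16722)\mu_{10}\nonumber\\
&\qquad\qquad+(27712-216E)\mu_{11}-24948\mu_{12}+11088\mu_{13}\big].\label{r4}
\end{align}
Eliminating moments from \eqref{r1}--\eqref{r4} with \eqref{rec} yields
\eqref{c1}--\eqref{c4}. For $\A_c$ and $\F_c$ one uses $n=1,\dots,7$, for $\A_d$
one uses $n=10$, and for $\F_d$ one uses $n=9,10$.

For $L_s$ the function $f$ contains a logarithm, which we remove by subtracting
$\T[f\Sigma/8]$ from \eqref{local}. The remaining coefficient of the
undifferentiated $f$ is $-\frac12(E-2)(3-x^2)$. It is real, so only $2\re f=F$
enters, and
\begin{equation}
2\re\int S^2\,\V=2304\left[-840\sigma_8+1428\sigma_7+(14E-718)\sigma_6
+\left(97-\tfrac{13}2E\right)\sigma_5\right].
\end{equation}
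The contribution of the square is
\begin{equation}
\begin{aligned}
-1152\int\frac{|u_2|^2}{\Sigma^2}
&=-1152\int\left[\frac{Y_2^2}{\Sigma^4}-\frac{32P\,Y_1^2}{\Sigma^6}
+\frac{2016-2304\Sigma+432\Sigma^2}{\Sigma^8}\,Y_0^2\right]\\
&=2304\big[1632\sigma_7+(16E-2992)\sigma_6+(1720-52E)\sigma_5\\
&\qquad\qquad-\tfrac12(E^2-50E+616)\sigma_4\big],
\end{aligned}
\end{equation}
where we integrated by parts and then used \eqref{conv}. The choice
$\beta=(z-1)\Sigma^{-5}$ gives
\begin{equation}
840\sigma_8=1980\sigma_7-(1650-10E)\sigma_6+\left(567-\tfrac{27}2E\right)\sigma_5-(63-4E)\sigma_4 .
\end{equation}
Combining the last three equations yields \eqref{c5}. Finally, \eqref{c6} follows
from \eqref{Fs} and $\re z^6=32-48\Sigma+18\Sigma^2-\Sigma^3$.

\end{document}
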